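\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\Sof}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}

\title[Slopes of intermediate $\beta$-shifts of finite type]{Deciding which slopes admit an intermediate $\beta$-shift of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sahlsten and Samuel asked whether one can determine, for a fixed $\beta\in(1,2)$, when none of the maps $x\mapsto\beta x+\alpha \bmod 1$ gives a subshift of finite type. We show that this is decidable for every algebraic $\beta$ with no Galois conjugate on the unit circle. Specifically, every finite type parameter $\alpha$ lies within $\varepsilon$ of one whose periods are bounded by a number computable from $\beta$ and $\varepsilon$. For algebraic integers in this class we also prove that $\alpha$ is a limit of sofic parameters if and only if its kneading series vanishes at all conjugates of $\beta$ outside the unit circle. This decides whether a sofic parameter exists, and yields a Perron unit which satisfies the known necessary conditions but has no sofic parameter.
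\end{abstract}

\maketitle

\section{Introduction, motivation and statement of main results}

\subsection{Introduction and motivation}

Since the work of R\'enyi \cite{R} and Parry \cite{P}, a central theme in the theory of $\beta$-expansions has been to relate the arithmetic of the base to the symbolic dynamics it generates. Here we study this relation for the two-parameter family of linear Lorenz maps. Let
\[
\Delta=\{(\beta,\alpha)\colon 1<\beta<2,\ 0\le\alpha\le2-\beta\}
\quad\text{and}\quad p=(1-\alpha)/\beta .
\]
The \emph{intermediate $\beta$-transformations} $T^{\pm}_{\beta,\alpha}$ of $[0,1]$ send $x$ to $\beta x+\alpha$ if $x<p$, and to $\beta x+\alpha-1$ if $x>p$. At $p$, the map $T^-_{\beta,\alpha}$ uses the first branch and $T^+_{\beta,\alpha}$ the second. Coding the branches by $0$ and $1$ gives itineraries $\tau^{\pm}_{\beta,\alpha}(x)$, and these form the \emph{intermediate $\beta$-shift} $\Omega_{\beta,\alpha}$. It has entropy $\log\beta$ and is determined by the \emph{kneading invariants} $\tau^\pm_{\beta,\alpha}(p)$, see \cite{HS}. The following criteria are known.

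\begin{theorem}[\cite{P,LSS,KS}]\label{thm:known}
Let $(\beta,\alpha)\in\Delta$.
\begin{enumerate}
\item If $0<\alpha<2-\beta$, then $\Omega_{\beta,\alpha}$ is of finite type if and only if both $\tau^{\pm}_{\beta,\alpha}(p)$ are periodic. For $\alpha=0$ the condition is that $\tau^-_{\beta,\alpha}(p)$ is periodic, and for $\alpha=2-\beta$ that $\tau^+_{\beta,\alpha}(p)$ is periodic.
\item $\Omega_{\beta,\alpha}$ is sofic if and only if both $\tau^{\pm}_{\beta,\alpha}(p)$ are eventually periodic.
\end{enumerate}
\end{theorem}

Write $\FT(\beta)$ and $\Sof(\beta)$ for the sets of $\alpha\in[0,2-\beta]$ for which $\Omega_{\beta,\alpha}$ is, respectively, of finite type and sofic. Li, Sahlsten and Samuel \cite{LSS} showed that $\FT(\beta)$ can be non-empty even though the greedy $\beta$-shift is not sofic, and asked whether one can determine when $\FT(\beta)$ is empty. They proved that it is empty unless $\beta$ is a root of a polynomial with coefficients in $\{-1,0,1\}$. By Lind's theorem \cite{L}, it is also necessary that a power of $\beta$ is a Perron number.

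Subsequent work has mainly concerned density. Li, Sahlsten, Samuel and Steiner \cite{LSSS} proved that the finite type parameters are dense in $\Delta$, by a construction which moves $\beta$. Quackenbush, Samuel and West \cite{QSW} proved that $\FT(\beta)$ is dense in $[0,2-\beta]$ for multinacci numbers. Sun, Li and Ding \cite{SLD} showed that the finite type parameters in a fibre are dense among those with \emph{matching}, meaning that the orbits of $0$ and $1$ meet after the same number of steps; this property was studied for Pisot slopes in \cite{BCK}. To our knowledge, no way to decide whether $\FT(\beta)$ or $\Sof(\beta)$ is empty has been given.

If $\FT(\beta)$ is non-empty, then a search through pairs of periodic words will find an element of it. The problem is to know when to stop, since $\alpha$ ranges over elements of $\Q(\beta)$ with unbounded denominators. When $\beta$ has no conjugate on the unit circle, a finite graph describes the polynomials with coefficients in $\{-1,0,1\}$ which vanish at $\beta$; see for instance \cite{DJJKS}. However, a kneading invariant must also satisfy inequalities which compare each of its tails with the two invariants themselves. Removing a cycle from a path in the graph need not preserve these inequalities.

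\subsection{Main results}

Call an algebraic number \emph{hyperbolic} if none of its Galois conjugates has modulus one. Every algebraic $\beta>1$ whose minimal polynomial is not reciprocal is hyperbolic, and in particular so is every $\beta>1$ of odd degree. As input to an algorithm, $\beta$ is given by its minimal polynomial and an isolating interval.

\begin{theorem}\label{thm:main}
Given a hyperbolic $\beta\in(1,2)$ and a rational $\varepsilon>0$, one can compute an integer $N$ with the following property. For every $\alpha\in\FT(\beta)$ there exists $\alpha'\in\FT(\beta)$ with $|\alpha-\alpha'|<\varepsilon$ such that the $T^+_{\beta,\alpha'}$-orbit of $0$ and the $T^-_{\beta,\alpha'}$-orbit of $1$ have periods at most $N$.
\end{theorem}

This answers the question of \cite{LSS} for all hyperbolic slopes.

\begin{corollary}\label{cor:decide}
There is an algorithm which, given a hyperbolic $\beta\in(1,2)$, decides whether some intermediate $\beta$-shift is of finite type. Given also a rational $\varepsilon>0$, it produces a finite $\varepsilon$-dense subset of $\FT(\beta)$.
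\end{corollary}

For sofic shifts there is in addition an arithmetic criterion. Write $\tau^{\pm}_n$ for the $n$-th letter of $\tau^\pm_{\beta,\alpha}(p)$, and let $\B(\beta)$ be the set of $\alpha\in[0,2-\beta]$ such that
\[
\sum_{n=1}^\infty(\tau^+_n-\tau^-_n)\gamma^{-n}=0
\quad\text{for every conjugate $\gamma$ of $\beta$ with $|\gamma|>1$.}
\]

\begin{theorem}\label{thm:sofic}
Let $\beta\in(1,2)$ be a hyperbolic algebraic integer. Then the closure of $\Sof(\beta)$ is $\B(\beta)$. Moreover, one can decide from $\beta$ whether $\Sof(\beta)$ is empty.
\end{theorem}

The series always vanishes at $\gamma=\beta$. For Pisot numbers, Theorem~\ref{thm:sofic} therefore reduces to the density of $\Sof(\beta)$ in $[0,2-\beta]$, a known consequence of \cite{KS}. The next example shows that the necessary conditions recalled above are not sufficient, even for units.

\begin{example}\label{ex}
The largest real root $\beta$ of
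\[
P(x)=x^{18}-x^{17}-x^{16}-x^{15}-x^{14}+x^{13}+x^{12}+\dots+x+1
\]
is a hyperbolic Perron unit in $(1,2)$, and no intermediate $\beta$-shift is sofic.
\end{example}

Our results have two limitations. They do not cover slopes with a conjugate on the unit circle, such as Salem numbers. Also, $N$ is obtained from Higman's lemma \cite{H}, and we claim no practical bound on its size.

The proof of Theorem~\ref{thm:main} has three parts. First, we induce on finitely many translates of a small interval, chosen so that the orbits of $0$ and $1$ are described by a \emph{single} word over a new ordered alphabet. The kneading inequalities then compare this word with its own shifts. Second, we show that such a word can be replaced by one with boundedly many letters. Third, we shorten the pieces of orbit which these letters represent.

Several tools are borrowed. Bounding orbits through their Galois conjugates goes back to Bertrand \cite{B} and Schmidt \cite{S}. Our inducing domain is nice in the sense of Martens \cite{M}. We renormalise by return words, as in Durand \cite{D}, and we apply Higman's lemma in the way Abdulla and Jonsson \cite{AJ} do for lossy channel systems.

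\subsection{Outline}

Section~\ref{sec:aux} fixes coordinates, proves two estimates which are uniform in $\alpha$, and introduces the combinatorial model. Theorem~\ref{thm:main} and Corollary~\ref{cor:decide} are proved in Section~\ref{sec:main}. Theorem~\ref{thm:sofic} and Example~\ref{ex} are proved in Section~\ref{sec:sofic}.

\section{Definitions and auxiliary results}\label{sec:aux}

Fix $\beta\in(1,2)$. A constant is \emph{effective} if it can be computed from $\beta$ and the other quantities named. Effective constants never depend on $\alpha$. We write $\sigma$ for the left shift, $\prec$ for lexicographic order, $w|_s$ for the prefix of $w$ of length $s$, and $|K|$ for the cardinality of a finite set $K$.

\subsection{Orbits and loops}

Put $t=\alpha/(\beta-1)$. Translation by $t$ takes $[0,1]$ to $[t,t+1]$, and turns the two branches into $x\mapsto\beta x$ and $x\mapsto\beta x-1$. For a word $w=(w_1,\dots,w_k)$ of integers set
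\[
F_w(x)=\beta^kx-\sum_{s=1}^kw_s\beta^{k-s}.
\]

\begin{definition}
For $t\in\mathbb R$, a \emph{$t$-orbit} of $Z_0$ is a sequence $(Z_n)_{n\ge0}$ in $[t,t+1]$ whose \emph{digits} $\beta Z_{n-1}-Z_n$ belong to $\{0,1\}$. A \emph{loop} at $t$ of length $N$ is a pair of $t$-orbits $X,Y$, both having $N$ as a period, with $X_0=t$ and $Y_0=t+1$.
\end{definition}

If $t$ and $t+1$ have $t$-orbits, then both lie in $[0,1/(\beta-1)]$, so $\alpha=(\beta-1)t$ lies in $[0,2-\beta]$. The \emph{standard orbits} $X^*$ and $Y^*$ are the translates of the $T^+_{\beta,\alpha}$-orbit of $0$ and the $T^-_{\beta,\alpha}$-orbit of $1$.

\begin{lemma}\label{lem:loops}
We have $\alpha\in\FT(\beta)$ if and only if there is a loop at $t$. In this case $X^*$ and $Y^*$ have periods at most the length of the loop. We have $\alpha\in\Sof(\beta)$ if and only if $t$ and $t+1$ have eventually periodic $t$-orbits.
\end{lemma}

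\begin{proof}
The only point with two possible successors is $p+t$, and these are $t$ and $t+1$. Hence a $t$-orbit of $t$ or of $t+1$ follows the standard orbit until it meets $p+t$, and if it does meet $p+t$, then that standard orbit is periodic. With Theorem~\ref{thm:known}(2), this gives the last assertion.

For $x\in[t,t+1]$ we have $\beta x\in[t+\alpha,t+\alpha+\beta]$. So $p+t$ is the only possible predecessor of $t$ or $t+1$, except that $X^*$ is constant if $\alpha=0$ and $Y^*$ is constant if $\alpha=2-\beta$. The other assertions now follow from Theorem~\ref{thm:known}(1).
\end{proof}

The difference $Y_n-X_n$ is a monic integer polynomial in $\beta$ of degree $n$. Thus $\FT(\beta)$ and $\Sof(\beta)$ are empty unless $\beta$ is an algebraic integer. \emph{From now on $\beta$ is a hyperbolic algebraic integer.}

\subsection{Galois conjugates}

For $z\in\Q(\beta)$, let $\|z\|_+$ be the maximum of $|\varphi(z)|$ over the embeddings $\varphi\colon\Q(\beta)\to\mathbb C$ with $|\varphi(\beta)|>1$. Let $\|z\|_-$ be the maximum over the other embeddings, or $0$ if there are none, and let $\|z\|$ be the larger of the two. The set
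\[
\Lambda(R)=\{z\in\Z[\beta]\colon\|z\|\le R\}
\]
is finite and computable. Fix a rational $\theta\in(0,1)$ such that $\|z/\beta\|_+\le\theta\|z\|_+$ and $\|\beta z\|_-\le\theta\|z\|_-$ for all $z$, and set
\[
C=\frac1{1-\theta},\qquad D=\frac6{\beta-1}.
\]
For $w\in\{0,1\}^k$ and $z\in\Q(\beta)$ we have
\begin{equation}\label{eq:norms}
\begin{aligned}
\|F_w(z)\|_-&\le\theta^k\|z\|_-+(1-\theta^k)C,\\
\|z\|_+&\le\theta^k\|F_w(z)\|_++(1-\theta^k)C.
\end{aligned}
\end{equation}
Every point $Z$ of a loop is fixed by some such $F_w$. Hence $Z\in\Q(\beta)$ and $\|Z\|\le C$, and so $Y_n-X_n\in\Lambda(2C)$ for all $n$.

Define $f=f_t\colon\mathbb R\to[t,t+1)$ by $f(x)\equiv\beta x \bmod 1$. Call $x$ a \emph{break of order $k\ge1$} if $f^k(x)=t$. The map $f^L$ is right-continuous, and it is affine on each interval which contains no break of order at most $L$.

\begin{lemma}\label{lem:breaks}
For each $L\ge1$ there is an effective $r(L)>0$ such that, for every $\alpha\in[0,2-\beta]$, an interval of length at most $r(L)$ contains at most $L$ breaks of order at most $L$.
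\end{lemma}

\begin{proof}
It suffices to treat an open interval of small length $r<\beta^{-L}$. Remove its breaks of orders $1,\dots,L$ in turn. At each step a piece acquires at most one new break. It is then replaced by a \emph{left} piece, whose current image has right endpoint $t+1$, and a \emph{right} piece, whose current image has left endpoint $t$.

Suppose that a right piece is broken $k$ steps after its creation. Then $F_w(t+u)=t$ for some $w\in\{0,1\}^k$ and some $u$ with $0<\beta^ku\le\beta^Lr$. The fixed point of $F_w$ is $t+\beta^ku/(\beta^k-1)>t$. Likewise, if a left piece is broken, then some map $x\mapsto F_{w'}(x+1)$, with $w'$ binary of length at most $L$, has its fixed point strictly below $t$. Both fixed points are within $\beta^Lr/(\beta-1)$ of $t$, and they belong to a finite set depending only on $\beta$ and $L$. For a sufficiently small effective $r$, the two events cannot both occur. Pieces of one kind are then never broken, so at most one piece is broken at each step.
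\end{proof}

Let $\mu(s)$ be the supremum of $\|Z-Z'\|_+$ over all loops and all pairs of points $Z,Z'$ of the same loop with $|Z-Z'|\le s$.

\begin{lemma}\label{lem:modulus}
For each rational $\eta>0$ there is an effective $s>0$ with $\mu(s)\le\eta$.
\end{lemma}

\begin{proof}
Choose $L$ with $(L+1)\theta^L\le1/2$. Let $Z<Z'$ be points of a loop at $t$ with $Z'-Z\le s\le r(L)$. The breaks of order at most $L$ divide $(Z,Z')$ into at most $L+1$ pieces. A point of $[t,t+1]$ which is congruent modulo $1$ to a point of the loop is itself a point of the loop. By induction on the number of steps, the images of the pieces under $f^L$ therefore have their endpoints in the loop. Their lengths add up to $\beta^L(Z'-Z)$. Hence
\[
\mu(s)\le(L+1)\theta^L\mu(\beta^Ls)\le\mu(\beta^Ls)/2 .
\]
Since $\mu\le2C$, the result follows by iteration.
\end{proof}

\subsection{Labelled alphabets and return systems}

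Let $K$ be a finite set of \emph{states} with two distinguished elements $0$ and $1$.

\begin{definition}
An \emph{alphabet} is a linearly ordered set $\A$ in which each letter $a$ has a \emph{label} $\lambda(a)\subseteq K\times K$. If $(i,j)\in\lambda(a)$, then $i$ is a \emph{source} of $a$. A \emph{path} along a sequence $\xi=(\xi_0,\xi_1,\dots)$ of letters is a sequence of states $(i_n)$ with $(i_n,i_{n+1})\in\lambda(\xi_n)$ for all $n$. The path is \emph{legal} if
\[
\sigma^n\xi\succeq\xi\ \text{ whenever } i_n=0,
\qquad
\sigma^n\xi\preceq\xi\ \text{ whenever } i_n=1.
\]
A non-empty word $u$ is \emph{admissible} if along $\xi=(\overline u)$ there are two legal paths, starting at $0$ and at $1$, which both have the length of $u$ as a period.
\end{definition}

\begin{definition}
A \emph{return system} consists of a finite set $K$ with $\{0,1\}\subseteq K\subseteq[0,1]$, an interval $V=[v_-,v_+]$ whose translates $V+i$, $i\in K$, are pairwise disjoint, a finite alphabet $\A$, and affine maps $g_a$, $a\in\A$, of slope greater than $1$ with $J_a:=g_a^{-1}(V)\subseteq V$, such that the following hold.
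\begin{enumerate}[label=(R\arabic*)]
\item If $a<b$ have a common source, then $J_a$ lies strictly to the left of $J_b$.
\item If $(i,j),(i,j')\in\lambda(a)$, then $j=j'$ or $\{j,j'\}=\{0,1\}$.
\item For each $(i,j)\in\lambda(a)$ there is a binary word $w$, of length $k$ say, such that $F_w(x+i)=g_a(x)+j$ for all $x$, and $F_{w|_s}(J_a+i)\subseteq[v_+,v_-+1]$ for $0<s<k$.
\end{enumerate}
The \emph{centres} of a periodic sequence $\xi$ of letters are the unique points $x_n\in V$ with $g_{\xi_n}(x_n)=x_{n+1}$ for all $n\ge0$.
\end{definition}

The intervals of letters without a common source may overlap. Nevertheless, the lexicographic order gives the correct answer for the comparisons which matter.

\begin{lemma}\label{lem:transfer}
In a return system, let $\xi=(\overline u)$ carry two paths, starting at $0$ and at $1$, which have the length of $u$ as a period. Both paths are legal if and only if
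\begin{equation}\label{eq:real}
x_n\ge x_0\ \text{ whenever a path is at } 0,\qquad x_n\le x_0\ \text{ whenever a path is at } 1.
\end{equation}
In this case, the words given by \textup{(R3)} along the two paths are the digits of a loop at $x_0$.
\end{lemma}

\begin{proof}
Assume either of the two conditions. Say that $m$ and $n$ are \emph{linked} if some state is occupied by one of the paths at time $m$ and by one of the paths at time $n$. Put $\xi(n,k)=(\xi_n,\dots,\xi_{n+k-1})$ and
\[
J(n,k)=g_{\xi_n}^{-1}\circ\dots\circ g_{\xi_{n+k-1}}^{-1}(V)\ni x_n.
\]
We claim that, if $m,n$ are linked and $\xi(m,k)\prec\xi(n,k)$, then $J(m,k)$ lies strictly to the left of $J(n,k)$.

We use induction on $k$, the case $k=0$ being vacuous. If $\xi_m\ne\xi_n$, apply (R1). Otherwise, it suffices to show that $J(m+1,k-1)$ lies to the left of $J(n+1,k-1)$. If $m+1$ and $n+1$ are linked, this is the inductive hypothesis. If not, then by (R2) one of these two times, $n_0$, carries the state $0$, and the other, $n_1$, carries the state $1$. Both are linked to the time $0$. Moreover,
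\[
\xi(n_1,k-1)\preceq\xi(0,k-1)\preceq\xi(n_0,k-1).
\]
This is immediate if the paths are legal, and under \eqref{eq:real} it follows from the inductive hypothesis. The outer words differ, so $n_1=m+1$ and at least one inequality is strict. Equal words give equal intervals, so the inductive hypothesis, applied to the pairs $(n_1,0)$ and $(0,n_0)$, proves the claim.

By the claim, if $n$ is linked to $0$, then $x_n$ and $x_0$ are in the same order as $\sigma^n\xi$ and $\xi$. This gives the other condition. Finally, put $t=x_0$. The points $x_n+i_n$ lie in $[t,t+1]$, by \eqref{eq:real} if $i_n\in\{0,1\}$, and because $V+i_n\subseteq[v_+,v_-+1]$ otherwise. The remaining points of the two orbits lie in $[t,t+1]$ by (R3).
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:decide}}\label{sec:main}

The three parts of the argument are the following propositions.

\begin{proposition}\label{prop:induce}
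Given a rational $\varepsilon>0$, there are effective constants $K_0$ and $\delta>0$ with the following property. If there is a loop at $t$, then there is a return system with $|K|\le K_0$ and $V\subseteq(t-\varepsilon,t+\varepsilon)$, and an admissible word whose first letter $c$ satisfies $\operatorname{dist}(J_c,\partial V)\ge\delta$.
\end{proposition}

\begin{proposition}\label{prop:words}
There is an integer $M$, computable from $|K|$, such that every finite alphabet with an admissible word beginning with a letter $c$ has an admissible word of length at most $M$ beginning with $c$.
\end{proposition}

\begin{proposition}\label{prop:prune}
Given $M$ and $\delta>0$, there is an effective $N$ with the following property. If a return system has an admissible word of length at most $M$ with $\operatorname{dist}(x_0,\partial V)\ge\delta$, then there is a loop of length at most $N$ at some point of $V$.
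\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\in\FT(\beta)$, and apply Proposition~\ref{prop:induce} to a loop at $t=\alpha/(\beta-1)$. By Proposition~\ref{prop:words}, there is an admissible word of effectively bounded length beginning with $c$. Its centre $x_0$ lies in $J_c$. Proposition~\ref{prop:prune} gives a loop of effectively bounded length at some $t'\in V$. By Lemma~\ref{lem:loops}, $\alpha'=(\beta-1)t'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
For each pair $w,w'$ of binary words of equal length at most $N$, compute the fixed point $t$ of $F_w$, and test in $\Q(\beta)$ whether $w,w'$ are the digits of a loop at $t$. By Theorem~\ref{thm:main}, with $N$ replaced by $N^2$ to allow for a common period, the resulting values of $\alpha$ form an $\varepsilon$-dense subset of $\FT(\beta)$. In particular, the list is empty if and only if $\FT(\beta)$ is.
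\end{proof}

\subsection{From loops to return systems}

\begin{proof}[Proof of Proposition~\ref{prop:induce}]
Let $X,Y$ be a loop at $t$.

\smallskip\noindent\emph{Step 1: choice of scale.}
For $R\ge1$, let $L=L(R)$ be the least positive integer such that
\begin{equation}\label{eq:L}
\theta^L\le1/4\quad\text{and}\quad\beta^L>5q+1,\quad\text{where } q=L(L+1)|\Lambda(2R)|.
\end{equation}
Call a map \emph{$R$-short} if it has the form $g(x)=F_w(x+i)-j$, where $i,j\in\Lambda(2R)$ and $w$ is a non-empty word over $\{-1,0,1,2\}$ of length at most $L$. The fixed points of these maps form a finite set $\Pi(R)\subseteq\Q(\beta)$, which increases with $R$. By Lemmas~\ref{lem:breaks} and \ref{lem:modulus}, there is an effective $\rho(R)>0$ such that every positive $\rho\le\rho(R)$ satisfies
\begin{equation}\label{eq:rho}
\begin{gathered}
2\rho<\varepsilon,\qquad\beta^L\rho\le r(L),\qquad|\Lambda(2R)|\,\mu(4\rho)\le1,\\
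(\beta^{2L}+4)\rho<|i-j|\quad\text{for all distinct } i,j\in\Lambda(2R).
\end{gathered}
\end{equation}
We now choose $R$, $\rho\le\rho(R)$ and $e\in\Q(\beta)$ such that $R\ge4(C+1+\|e\|)$ and
\begin{itemize}
\item[$(*)$] if $g$ is $R$-short, and both $x$ and $g(x)$ lie in $[t-2\rho,t+2\rho]$ for some $x$, then $g(e)=e$ and $|e-t|\le\rho/2$.
\end{itemize}
Note that the fixed point of a map $g$ as in $(*)$ is within $2\rho+4\rho/(\beta-1)\le D\rho$ of $t$. Put $R_0=4(C+1)$, and take an integer $R_1\ge4(C+1+\max_{z\in\Pi(R_0)}\|z\|)$. Take an effective $\rho_1\le\min\{\rho(R_0),\rho(R_1)\}$ such that distinct points of $\Pi(R_1)$ are more than $(D+1)\rho_1$ apart.

If some point of $\Pi(R_0)$ is within $\rho_1/2$ of $t$, let $e$ be that point and let $(R,\rho)=(R_1,\rho_1)$. Then $(*)$ holds by the choice of $\rho_1$. Otherwise let $e=0$ and $(R,\rho)=(R_0,\rho_1/(2D))$. Then $(*)$ holds vacuously. In either case $(R,\rho)$ is one of two effective pairs.

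\smallskip\noindent\emph{Step 2: the states.}
Let $E=\{i\in\Z[\beta]\colon\|i+e\|_-\le R\}$. Join $i,i'\in E$ by an edge if $\{X_n,Y_n\}=\{x+i,x+i'\}$ for some $n$ and some $x$ with $|x-t|\le2\rho$. Let $K$ be the connected component of $0$. It contains $1$. We claim that $K\subseteq\Lambda(2R)$.

Consider a simple path $0=i_0,i_1,\dots,i_l$ with $l\le|\Lambda(2R)|$. Put $y_0=t$, and let $y_s$ be the point $x$ which gives its $s$-th edge. Both $y_{s-1}+i_{s-1}$ and $y_s+i_{s-1}$ are points of the loop, so $\|y_s-y_{s-1}\|_+\le\mu(4\rho)$. By \eqref{eq:rho}, for $s\le l$,
\[
\|i_s\|_+\le\|y_s+i_s\|_++\|t\|_++\|y_s-t\|_+\le2C+1 .
\]
Also $\|i_s\|_-\le R+\|e\|$, and hence $i_s\in\Lambda(2R)$. The $i_s$ are distinct, so no simple path from $0$ has length $|\Lambda(2R)|$. This proves the claim.

Each $i\in K$ is within $2\rho$ of $[0,1]$, so $K\subseteq[0,1]$ by \eqref{eq:rho}. Moreover, the intervals $[t-2\rho,t+2\rho]+i$, $i\in K$, are more than $\beta^{2L}\rho$ apart. Denote their union by $U^*$.

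\smallskip\noindent\emph{Step 3: the interval.}
We find $v_+\in[t+\rho,t+2\rho]$ and $v_-\in[t-2\rho,t-\rho]$ such that, with $V=[v_-,v_+]$ and $U=V+K$,
\begin{equation}\label{eq:nice}
f^k(v_\pm+i)\notin U\qquad\text{for all } i\in K \text{ and } k\ge1.
\end{equation}
We construct $v_+$; the point $v_-$ is obtained independently in the same way. Let $I_1=[t+\rho,t+2\rho]$. Suppose that $x\in I_1$, $1\le k\le L$ and $f^k(x+i)=x'+j$, where $i,j\in K$ and $|x'-t|\le2\rho$. By $(*)$, we have $e<x$ and $x'-e=\beta^k(x-e)$, so $x'>x$. Consequently $f^L$ is affine on each $I_1+i$, and \eqref{eq:nice} holds for $k\le L$ whichever $v_+\in I_1$ is chosen.

Suppose that $I_n\subseteq I_1$ is a closed interval of length $\rho\beta^{-(n-1)L}$ such that, for each $i\in K$, the map $f^{nL}$ is affine on $I_n+i$, and $f^k(I_n+i)$ misses $U^*$ for $L<k\le nL$. The interval $f^{nL}(I_n+i)$ has length $\beta^L\rho\le r(L)$. By Lemma~\ref{lem:breaks}, $I_n+i$ is a union of at most $L+1$ intervals on which all $f^k$, $k\le(n+1)L$, are affine. Each of their images has length at most $\beta^{2L}\rho$, and so meets at most one component of $U^*$. Therefore the set
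\[
\{x\in I_n\colon f^k(x+i)\in U^*\text{ for some } i\in K \text{ and } nL<k\le(n+1)L\}
\]
is covered by $q$ intervals of length $4\rho\beta^{-nL}$. Since $\beta^L-4q>q+1$, its complement in $I_n$ contains a closed interval $I_{n+1}$ of length $\rho\beta^{-nL}$. As $t\in U^*$, the map $f^{(n+1)L}$ is affine on each $I_{n+1}+i$, and the induction continues. Let $v_+$ be the common point of the $I_n$.

\smallskip\noindent\emph{Step 4: segments.}
A \emph{segment} is a stretch $Z_0,\dots,Z_k$ of $X$ or of $Y$, with $k\ge1$, such that $Z_0\in V+i$ and $Z_k\in V+j$ for some $i,j\in K$. We call $i$ its source and $j$ its target. If $w$ is its word of digits, then its \emph{map} is $g(x)=F_w(x+i)-j$. Put $Q_s=F_{w|_s}(g^{-1}(V)+i)$. This is an interval containing $Z_s$, and $Q_k=V+j$. Call the segment \emph{good} if $\|g(e)-e\|_-\le R/2$, a condition on $g$ alone. We need three facts.

\smallskip
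(a) \emph{For $s<k$, the interval $Q_s$ contains no point of $\partial U$.}

Otherwise take the largest $s<k$ for which there is a point $z\in Q_s\cap\partial U$, and the least $s'>s$ with $Z_{s'}\in U$. Then $Q_{s'}\subseteq U$, and the intervals with index strictly between $s$ and $s'$ lie in $(v_+,v_-+1)\subseteq(t,t+1)$. Hence $f^{s'-s}(z)$ is congruent modulo $1$ to a point of $U$. As $U$ contains $V$ and $V+1$, it follows that $f^{s'-s}(z)\in U$, contradicting \eqref{eq:nice}.

\smallskip
(b) \emph{A segment with target $0$ or $1$ is good.}

If $k\le L$, then $g(e)=e$ by $(*)$. If $k>L$, then by \eqref{eq:norms},
\[
\|g(e)-e\|_-=\|F_w(e+i)-j-e\|_-\le R/4+C+1+\|e\|\le R/2.
\]

(c) \emph{Let $X_m=x+i$ and $Y_m=x+i'$, where $x\in V$ and $i,i'\in K$. If one of the two orbits forms a good segment from time $m$ to time $m+k$, then so does the other, with the same map.}

Suppose that $X$ does so, with map $g$ and target $j$, and let $w'$ be the corresponding word of digits of $Y$. The function $y\mapsto F_{w'}(y+i')-g(y)$ is a constant $j'\in\Z[\beta]$, and
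\[
j'+e=F_{w'}(e+i')-(g(e)-e).
\]
If $k\le L$, then $g(e)=e$, and \eqref{eq:norms} gives $\|j'+e\|_-\le R$. If $k>L$, then $\|j'+e\|_-\le R/4+C+R/2\le R$. Thus $j'\in E$. Since $X_{m+k}=g(x)+j$ and $Y_{m+k}=g(x)+j'$, we obtain $j'\in K$, as required.

\smallskip\noindent\emph{Step 5: the return system.}
Put $m_0=0$, and let $m_{n+1}$ be the first time at which the stretch of $X$, equivalently of $Y$, starting at $m_n$ is a good segment. By (b) and (c) these times are well defined, and they include the length of the loop. Call the segments between consecutive times \emph{basic}. Let $\A$ be the finite set of maps of basic segments. Label $g\in\A$ by the pairs (source, target) of the basic segments with map $g$. Order $\A$ by the left endpoints of the intervals $J_g=g^{-1}(V)$, breaking ties arbitrarily.

By (a) with $s=0$, we have $J_g\subseteq V$. By (b), the points $Z_1,\dots,Z_{k-1}$ of a basic segment lie in $(v_+,v_-+1)$. By (a), so do $Q_1,\dots,Q_{k-1}$. This gives (R3).

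Consider two basic segments with the same source $i$, with words $w,w'$ of lengths $k\le k'$, maps $g,g'$ and targets $j,j'$. Suppose that $y\in J_g\cap J_{g'}$. For $0<s<k$, both $F_{w|_s}(y+i)$ and $F_{w'|_s}(y+i)$ lie in $(t,t+1)$, so $w|_{k-1}=w'|_{k-1}$. The point $F_{w'|_k}(y+i)$ lies in $[v_-,v_++1]$ and differs from $g(y)+j$ by an integer. It therefore equals $g(y)+j''$, where $j''=j$ or $\{j,j''\}=\{0,1\}$. So the interval $Q_k$ of the second segment meets $V+j''$. It is then contained in $V+j''$, by (a) if $k<k'$ and by definition if $k=k'$. Thus the first $k$ steps of the second segment form a segment with map $g$, which is good. By minimality $k'=k$, and hence $g'=g$ and $j'=j''$. This proves (R1) and (R2).

One period of the loop now gives a word and two paths with $x_0=t$ which satisfy \eqref{eq:real}. By Lemma~\ref{lem:transfer}, the word is admissible. Let its first letter $c$ have slope $\beta^k$. If $k\le L$, then by $(*)$ we have $J_c=e+\beta^{-k}(V-e)$ and $|v_\pm-e|\ge\rho/2$. If $k>L$, then $J_c$ contains $t$ and has length at most $4\rho\beta^{-L}\le\rho/2$. In both cases $\operatorname{dist}(J_c,\partial V)\ge(1-1/\beta)\rho/2$. Since $|K|\le|\Lambda(2R_1)|$, the proof is complete.
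\end{proof}

\subsection{Short admissible words}

Higman's lemma \cite{H} states that every infinite sequence of words over a finite set has two terms of which the earlier is a subsequence of the later. There are only $G=2^{|K|^2}$ possible labels, and up to isomorphism a finite alphabet is the word formed by its labels, read in increasing order. Hence every infinite sequence of finite alphabets has two terms of which the earlier is isomorphic to a subalphabet of the later.

Let $\A$ be a finite alphabet and $c\in\A$. The \emph{derived alphabet} $\A_c$ consists of the words $cw$, where $w$ is a possibly empty word over $\A\setminus\{c\}$. It is ordered by comparing the words $cwc$ lexicographically. The label of $cw$ consists of the pairs $(i,j)$ joined by a path along $cw$ in which a letter $a$ of $w$ is read from the state $0$ only if $a>c$, and from the state $1$ only if $a<c$.

\begin{lemma}\label{lem:derive}
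A word over $\A$ which begins with $c$ is admissible if and only if its factorisation into letters of $\A_c$ is admissible.
\end{lemma}

\begin{proof}
At a position with $\xi_n\neq c$, the comparison of $\sigma^n\xi$ with $\xi$ is decided by the first letter. These conditions are built into the labels of $\A_c$. At the other positions, the comparison is between two sequences which begin with $c$, and factorisation preserves the order of such sequences.
\end{proof}

\begin{lemma}\label{lem:shorten}
A subalphabet of $\A_c$ with at most $b$ letters is isomorphic to a subalphabet of $\A_c$ whose letters are words of length at most $\ell(b)=(b^2+1)G^b$.
\end{lemma}

\begin{proof}
Align the corresponding words $cwc$ at their first letters. Mark the first position, the last position of each word, and the first position at which each pair of words differs. At most $b^2+1$ positions are marked.

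Suppose that $G^b$ consecutive positions, before the last marked one, are unmarked. Then there are $1\le n<n'$ such that the positions $n+1,\dots,n'$ are unmarked and, in every word longer than $n$, the prefixes of lengths $n$ and $n'$ have the same label. Delete these positions from all such words. This preserves labels, since the label of a word is the composition of the label of a prefix with a relation depending only on the remaining letters. It preserves the order, since each first difference survives and remains the first. Repeating this as long as possible gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Let $\W_0$ be the class of finite alphabets having a letter whose label, viewed as a directed graph on $K$, has a cycle through $0$ and a cycle through $1$. Let $\W_{n+1}$ consist of $\W_n$ together with all finite $\A$ such that, for some $c\in\A$, a finite subalphabet of $\A_c$ belongs to $\W_n$. By induction, each $\W_n$ is closed under isomorphism and under adding letters.

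Every finite alphabet with an admissible word $u$ belongs to some $\W_n$. Indeed, if $u$ is a power of one letter, then the alphabet is in $\W_0$. Otherwise the factorisation in Lemma~\ref{lem:derive} is a shorter admissible word, and we may use induction on the length.

Set $b_0=1$, $M_0=|K|^2$, $b_{n+1}=b_n\ell(b_n)$ and $M_{n+1}=M_n\ell(b_n)$. We claim that
\begin{enumerate}[label=(\roman*)]
\item each member of $\W_n$ has a subalphabet in $\W_n$ with at most $b_n$ letters,
\item each member of $\W_n$ has an admissible word of length at most $M_n$, and
\item membership of $\W_n$ is decidable, uniformly in $n$.
\end{enumerate}
For $n=0$ this holds because every path along a constant sequence is legal. Assume it for $n$, and suppose that a finite subalphabet of $\A_c$ lies in $\W_n$. By (i) and Lemma~\ref{lem:shorten}, we may take it to have at most $b_n$ letters, each of length at most $\ell(b_n)$. It involves at most $b_{n+1}$ letters of $\A$, and its existence can be tested by a finite search. By (ii) and Lemma~\ref{lem:derive}, $\A$ has an admissible word of length at most $M_{n+1}$ \emph{beginning with $c$}. This proves the claim for $n+1$.

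If all the inclusions $\W_n\subseteq\W_{n+1}$ were strict, we could choose $\A^{(n)}\in\W_{n+1}\setminus\W_n$ for every $n$. No term of this sequence would embed in a later one, contrary to Higman's lemma. So $\W_{n+1}=\W_n$ for some $n$, and by the recursive definition all later classes also equal $\W_n$. Such an $n$ is computable: by (i) and (iii), the equality can be tested on the finitely many alphabets with at most $b_{n+1}$ letters.

Take $M=M_{n+1}$ for this $n$. If $\A$ has an admissible word beginning with $c$, then by Lemma~\ref{lem:derive} a finite subalphabet of $\A_c$ has an admissible word, and hence lies in $\W_n$. As shown above, $\A$ then has an admissible word of length at most $M$ beginning with $c$.
\end{proof}

\subsection{Shortening the letters}

Proposition~\ref{prop:words} bounds the number of letters, but each letter may still represent a very long piece of orbit. We now use the small number of centres to find a gap between scales, which leaves room to remove parts of these pieces.

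\begin{proof}[Proof of Proposition~\ref{prop:prune}]
Let $X,Y$ be the loop at $t=x_0$ given by Lemma~\ref{lem:transfer}. There are fewer than $M$ non-zero numbers $|x_n-t|$. So there is $\eta=\delta(10D)^{-s}$, with $1\le s\le M$, such that none of them lies in $(\eta,10D\eta]$. Call a centre \emph{deep} if it is within $\eta$ of $t$, and put $V'=[t-D\eta,t+D\eta]\subseteq V$.

Cut one period of the loop at the deep centres. This gives at most $M$ \emph{blocks}. Each block has a map $h$, the composition of the maps of its letters, and two \emph{strands}, one from $X$ and one from $Y$. A strand $Z_0,\dots,Z_k$ with source $i$ and target $j$ satisfies $|Z_0-i-t|\le\eta$ and $|Z_k-j-t|\le\eta$. By (R3), \eqref{eq:real} and the inequality $10D\eta\le\delta$,
\begin{equation}\label{eq:margin}
Z_s\in[t+10D\eta,\ t+1-10D\eta]\qquad\text{for } 0<s<k.
\end{equation}

\smallskip\noindent\emph{Step 1: a dichotomy.}
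We claim that two strands $Z,Z'$ with the same source $i$, lengths $k\le k'$ and maps $h,h'$ are either
\begin{itemize}
\item \emph{separated}: for some $s<k$, their first $s$ digits agree and $|Z_s-Z'_s|\ge2D\eta$; or
\item \emph{parallel}: $k=k'$, $h=h'$, their first $k-1$ digits agree, and their targets are equal or are $0$ and $1$.
\end{itemize}
Suppose that they are not separated. By \eqref{eq:margin} and induction, their first $k-1$ digits agree and $|Z_{k-1}-Z'_{k-1}|<2D\eta$. With $x'=Z'_0-i$ we obtain $|h(x')-t|<(4D+1)\eta<10D\eta$, and so $h(x')\in V$.

Let $a_1,\dots,a_l$ be the letters of the first block. Then $x'\in h^{-1}(V)\subseteq J_{a_1}$, so by (R1) the second block also begins with $a_1$. If $l>1$, then the strands are in the same state after this letter, because their digits agree, and the argument can be repeated. Hence the second block begins with $a_1,\dots,a_l$. Its next centre is $h(x')$, which is deep by the choice of $\eta$. The block therefore ends there, and (R2) shows that the strands are parallel.

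\smallskip\noindent\emph{Step 2: simultaneous deletion.}
Align all blocks at position $0$. Mark the position $0$, the positions $k-1$ and $k$ for each block length $k$, and one position $s$ as above for each separated pair. Call two positions $s<s'$ \emph{alike} if $[s,s']$ contains no marked position and, for each block of length greater than $s$,
\begin{itemize}
\item the difference of its two strands is the same at $s$ and at $s'$, and
\item $\lfloor Z_s/\eta\rfloor=\lfloor Z_{s'}/\eta\rfloor$ for both of its strands $Z$.
\end{itemize}
Together with equality, this is an equivalence relation on the positions up to the greatest block length. The differences lie in $\Lambda(2C)$, so the number of classes has an effective bound $M'$. Put $s_0=0$, and let $s_n$ be the last position in the class of $s_{n-1}+1$. The $s_n$ increase, belong to distinct classes, and include all marked positions.

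Consider a strand with source $i$, target $j$ and digits $w_1,\dots,w_k$, where $k=s_l$. Define a word $\widetilde w$ of length $l\le M'$, and a map $\widetilde h$, by
\[
\widetilde w_n=w_{s_{n-1}+1}\quad(1\le n\le l),\qquad\widetilde h(x)=F_{\widetilde w}(x+i)-j.
\]
For $y\in V'$, put $\widetilde Z_l=y+j$ and $\widetilde Z_{n-1}=(\widetilde Z_n+\widetilde w_n)/\beta$, so that $\widetilde Z_0=\widetilde h^{-1}(y)+i$. The errors $\epsilon_n=|\widetilde Z_n-Z_{s_n}|$ satisfy $\epsilon_l\le(D+1)\eta$ and $\epsilon_{n-1}\le(\epsilon_n+\eta)/\beta$. Since $(D+2)/\beta\le D-2$, it follows that
\begin{equation}\label{eq:error}
|\widetilde Z_n-Z_{s_n}|\le(D-2)\eta\qquad\text{for } 0\le n<l.
\end{equation}
We draw four conclusions.
\begin{enumerate}[label=(\roman*)]
\item By \eqref{eq:margin} and \eqref{eq:error}, we have $\widetilde h^{-1}(V')\subseteq V'$, and $\widetilde Z_n\in[t+D\eta,t+1-D\eta]$ for $0<n<l$.
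\item The two strands $Z,Z'$ of a block give the same $\widetilde h$. Indeed, downward induction on $n$ shows that $\widetilde Z'_n-\widetilde Z_n=Z'_{s_n}-Z_{s_n}$.
\item Parallel strands give the same $\widetilde h$. Indeed, they have the same first $k-1$ digits and the same value of $w_k+j$, and the last digit is retained.
\item For separated strands, the intervals $\widetilde h^{-1}(V')$ are disjoint and are in the same order as $Z_0$ and $Z'_0$. Indeed, at their marked position $s=s_n$, the difference $\widetilde Z_n-\widetilde Z'_n$ has the sign of $Z_s-Z'_s$ by \eqref{eq:error}, whichever points $y,y'\in V'$ are used, and all earlier digits agree.
\end{enumerate}
The same four statements hold for the original maps $h$, by taking $s_n=n$.

\smallskip\noindent\emph{Step 3: two return systems with one alphabet.}
Consider the equivalence relation on blocks generated by having a pair of parallel strands, and take its classes as letters. By (ii) and (iii), each letter has well defined maps $h$ and $\widetilde h$. Label it by the pairs (source, target) of its strands, and order the letters by the left endpoints of $h^{-1}(V')$, breaking ties arbitrarily.

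Two strands with a common source which belong to different letters are separated. If they belong to the same letter, then by (iv) they are not separated, and so are parallel. Together with (i) and (iv), this shows that the maps $h$ and the maps $\widetilde h$ both form return systems on $K$ and $V'$, with the same alphabet.

In the first system, the word of blocks has the deep centres as its centres, so it satisfies \eqref{eq:real}. By Lemma~\ref{lem:transfer}, it is admissible. Admissibility depends only on the alphabet. Applying Lemma~\ref{lem:transfer} in the second system, we obtain a loop of length at most $MM'$ at a point of $V'$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:sofic} and Example~\ref{ex}}\label{sec:sofic}

Let $\Phi$ be the set of embeddings $\varphi$ with $|\varphi(\beta)|>1$, and regard $\Q(\beta)$ as a subring of $\mathbb C^\Phi$. The \emph{value} of a $t$-orbit $Z$ with digits $w_1,w_2,\dots$ is
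\[
v(Z)=\sum_{n=1}^\infty w_n\beta^{-n}\in\mathbb C^\Phi .
\]
Its coordinates have modulus at most $C$. If $Z$ is eventually periodic, then $Z_0\in\Q(\beta)$ and $v(Z)=Z_0$. The kneading invariants consist of the digit $1$ followed by the digits of $X^*$, and of the digit $0$ followed by those of $Y^*$. Hence $\alpha\in\B(\beta)$ if and only if $v(Y^*)-v(X^*)=1$. In particular, $\Sof(\beta)\subseteq\B(\beta)$.

\begin{lemma}\label{lem:H}
Suppose that $t$ and $t+1$ have $t$-orbits $X$ and $Y$ with $v(Y)-v(X)=1$. Then $\alpha\in\B(\beta)$, and there is a continuous map $H\colon[t,t+1]\to\mathbb C^\Phi$ such that $v(Z)=H(Z_0)$ for every $t$-orbit $Z$.
\end{lemma}

\begin{proof}
Put $\zeta=v(Y^*)-v(X^*)-1$. If both standard orbits meet $p+t$, then both are periodic and $\zeta=0$. Suppose that $Y^*$ does not meet $p+t$; the other case is symmetric. Then $Y^*$ is the only $t$-orbit of $t+1$. Either $X=X^*$, so that $\zeta=0$, or $X$ leaves $X^*$ at a time $k\ge1$ with $X_k=t+1$ and $X^*_k=t$. In the latter case $v(X)=v(X^*)+\beta^{-k}\zeta$, so $(1-\beta^{-k})\zeta=0$. Thus $\zeta=0$ in every case.

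Let $H(z)$ be the value of the $t$-orbit of $z$ given by $T^+_{\beta,\alpha}$. For $z=t+1$, this orbit is either $Y^*$, or it switches from $Y^*$ to $X^*$ at some time $k$, which changes its value by $-\beta^{-k}\zeta=0$. So $H(t+1)=H(t)+1$. Consequently $H(\beta z-a)=\beta H(z)-a$ whenever $a\in\{0,1\}$ and both $z$ and $\beta z-a$ lie in $[t,t+1]$. As $H$ is bounded, iteration gives $v(Z)=H(Z_0)$ for every $t$-orbit. The set of $t$-orbits is compact and $v$ is continuous on it, so $H$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sofic}]
If parameters in $\B(\beta)$ converge to $\alpha$, then along a subsequence their standard orbits converge to $t$-orbits $X,Y$ with $v(Y)-v(X)=1$. By Lemma~\ref{lem:H}, $\B(\beta)$ is closed. It therefore contains the closure of $\Sof(\beta)$.

Conversely, let $\alpha\in\B(\beta)\setminus\Sof(\beta)$, and set
\[
K=\{i\in\Z[\beta]\cap[0,1]\colon H(t+i)=H(t)+i,\ \|i\|_-\le C+2\}.
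\]
This set contains $0$ and $1$, and it is finite because $H$ is bounded. For each $i\in K$ choose a $t$-orbit $Z^i$ of $t+i$. For $i,j\in K$ and $n\ge0$, the difference $Z^i_n-Z^j_n$ lies in $\Z[\beta]$, and by induction
\begin{equation}\label{eq:cluster}
H(Z^i_n)-H(Z^j_n)=Z^i_n-Z^j_n,\qquad\|Z^i_n-Z^j_n\|_-\le2(C+2)\theta^n+C.
\end{equation}
So these differences take finitely many values. Let $\eta_n$ be the distance from $\{Z^i_n\colon i\in K\}$ to $\{t,t+1\}$.

We first show that $\eta_n>0$ for $n\ge1$. If $Z^i_n\in\{t,t+1\}$, then $t\in\Q(\beta)$. The quantity $H(z)-z$ is multiplied by $\beta$ at each step of an orbit, and it equals $H(t)-t$ at both $Z^i_0$ and $Z^i_n$. Hence $H(t)=t$, and $H(z)=z$ along both standard orbits. With \eqref{eq:norms}, this shows that these orbits are bounded for $\|\cdot\|$. They lie in the lattice $\Z[\beta]+t\Z[\beta]$, so they are eventually periodic. This contradicts $\alpha\notin\Sof(\beta)$.

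\smallskip\noindent\emph{Case 1: $\inf_{n\ge1}\eta_n>0$.}
Write $X=Z^0$ and $Y=Z^1$. There are $1\le m<n$ with $Y_m-X_m=Y_n-X_n$ and with $|X_m-X_n|$ as small as we please. Put $\kappa=(X_m-X_n)/(\beta^n-\beta^m)$ and $t'=t+\kappa$. The sequences $X_s+\beta^s\kappa$ and $Y_s+\beta^s\kappa$, $0\le s\le n$, have the same digits as $X$ and $Y$. They start at $t'$ and $t'+1$, and each takes equal values at $s=m$ and $s=n$. As $\beta^n|\kappa|\le\beta|X_m-X_n|/(\beta-1)$, they lie in $[t',t'+1]$ when $|X_m-X_n|$ is small. Repeating the part from $m$ to $n$ and applying Lemma~\ref{lem:loops}, we obtain sofic parameters arbitrarily close to $\alpha$.

\smallskip\noindent\emph{Case 2: $\inf_{n\ge1}\eta_n=0$.}
There are infinitely many $n$ such that $\eta_n<\eta_s$ for $1\le s<n$, and $\eta_n\to0$ along them. Pass to a subsequence on which $|Z^j_n-t-j_0|=\eta_n$ for fixed $j\in K$ and $j_0\in\{0,1\}$, and on which all the numbers $\pi(i)=j_0+Z^i_n-Z^j_n$, $i\in K$, are independent of $n$. Then $Z^i_n=y_n+\pi(i)$, where $|y_n-t|=\eta_n$. Letting $n\to\infty$ in \eqref{eq:cluster}, and using the continuity of $H$, we find that $\pi(i)\in K$ for every $i\in K$.

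For $n$ in the subsequence put $\kappa=(t-y_n)/(\beta^n-1)$ and $t'=t+\kappa$. The sequence $Z^i_s+\beta^s\kappa$, $0\le s\le n$, leads from $t'+i$ to $t'+\pi(i)$. It stays in $[t',t'+1]$, because $(\beta^s-1)|\kappa|\le\eta_n\le\eta_s$ for $1\le s\le n$. Since $\pi$ maps the finite set $K$ into itself, these sequences can be concatenated to give eventually periodic $t'$-orbits of $t'$ and $t'+1$. Again we obtain sofic parameters arbitrarily close to $\alpha$. This proves that the closure of $\Sof(\beta)$ is $\B(\beta)$.

\smallskip
It remains to decide whether $\Sof(\beta)$ is empty. Let $(E_n)$ be the statement that, for some $t\in[0,(2-\beta)/(\beta-1)]$, there are $t$-orbits of $t$ and $t+1$, defined up to time $n$, with $Y_s-X_s\in\Lambda(2C)$ for all $s\le n$. For each choice of digits this is a finite system of linear inequalities in $t$ over $\Q(\beta)$, so $(E_n)$ is decidable.

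If $\B(\beta)\ne\emptyset$, then every $(E_n)$ holds, since $Y^*_s-X^*_s=H(Y^*_s)-H(X^*_s)$ and $\|Y^*_s-X^*_s\|_-\le C$. If every $(E_n)$ holds, then compactness gives infinite $t$-orbits $X,Y$ of $t$ and $t+1$ with all differences in $\Lambda(2C)$. For these,
\[
\beta^n\bigl(v(Y)-v(X)-1\bigr)=v(\sigma^nY)-v(\sigma^nX)-(Y_n-X_n)
\]
is bounded in $n$. So $v(Y)-v(X)=1$, and $\B(\beta)\neq\emptyset$ by Lemma~\ref{lem:H}. Thus $\Sof(\beta)$ is empty if and only if some $(E_n)$ fails. Test $(E_1),(E_2),\dots$, and in parallel search the pairs of eventually periodic digit sequences for a sofic parameter. Exactly one of the two searches terminates.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex}]
Modulo $2$, the polynomial $P$ is the $19$-th cyclotomic polynomial. This is irreducible modulo $2$, because $2$ is a primitive root modulo $19$. So $P$ is irreducible. It is not reciprocal, and hence its roots are hyperbolic units. Their reciprocals are the zeros, other than $1$, of
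\[
\Psi(z)=(1-z)z^{18}P(1/z)=1-2z+2z^5-z^{19}.
\]
On $|z|=0.6$ we have $|1-2z|\ge0.2>|2z^5-z^{19}|$. By Rouch\'e's theorem, $\Psi$ has exactly one zero with $|z|\le0.6$. Since $\Psi(1/2)>0>\Psi(5/9)$, it follows that $\beta$ is a Perron number in $(1.8,2)$. Since $\Psi(0.6)<0<\Psi(0.78)$, it has a real conjugate $\gamma$ with $z_0=1/\gamma\in(0.6,0.78)$.

Suppose that $\alpha\in\B(\beta)$, and put $d_n=Y^*_n-X^*_n\in[-1,1]$. Then $d_0=1$ and $d_n=\beta d_{n-1}-c_n$, where $c_n\in\{-1,0,1\}$ is the difference of the digits. Hence
\[
(1-\beta z_0)\sum_{n=0}^\infty d_nz_0^n=1-\sum_{n=1}^\infty c_n\gamma^{-n}=0.
\]
On the other hand, $d_1>0.8$, $d_2>0.44$ and $d_3>-0.21$, so
\[
z_0^{-4}\sum_{n=0}^\infty d_nz_0^n>z_0^{-4}+0.8z_0^{-3}+(0.44-0.21z_0)z_0^{-2}-\frac1{1-z_0}.
\]
The right-hand side decreases on $(0,1)$ and is positive at $0.78$. As $\beta z_0\ne1$, this is a contradiction. Therefore $\B(\beta)$, and with it $\Sof(\beta)$, is empty.
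\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ}
P. A. Abdulla and B. Jonsson,
Verifying programs with unreliable channels,
\textit{Inform.\ and Comput.} \textbf{127} (1996), 91--101.

\bibitem{B}
A. Bertrand,
D\'eveloppements en base de Pisot et r\'epartition modulo 1,
\textit{C. R. Acad.\ Sci.\ Paris S\'er.\ A} \textbf{285} (1977), 419--421.

\bibitem{BCK}
H. Bruin, C. Carminati and C. Kalle,
Matching for generalised $\beta$-transformations,
\textit{Indag.\ Math.} \textbf{28} (2017), 55--73.

\bibitem{DJJKS}
P. Drungilas, J. Jankauskas, G. Junevi\v{c}ius, L. Klebonas and J. \v{S}iurys,
On certain multiples of Littlewood and Newman polynomials,
arXiv:1801.07179.

\bibitem{D}
F. Durand,
A characterization of substitutive sequences using return words,
\textit{Discrete Math.} \textbf{179} (1998), 89--101.

\bibitem{H}
G. Higman,
Ordering by divisibility in abstract algebras,
\textit{Proc.\ London Math.\ Soc.\ (3)} \textbf{2} (1952), 326--336.

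\bibitem{HS}
J. H. Hubbard and C. T. Sparrow,
The classification of topologically expansive Lorenz maps,
\textit{Comm.\ Pure Appl.\ Math.} \textbf{43} (1990), 431--443.

\bibitem{KS}
C. Kalle and W. Steiner,
Beta-expansions, natural extensions and multiple tilings associated with Pisot units,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{364} (2012), 2281--2318.

\bibitem{LSS}
B. Li, T. Sahlsten and T. Samuel,
Intermediate $\beta$-shifts of finite type,
\textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{36} (2016), 323--344; arXiv:1401.7027.

\bibitem{LSSS}
B. Li, T. Sahlsten, T. Samuel and W. Steiner,
Denseness of intermediate $\beta$-shifts of finite-type,
\textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{147} (2019), 2045--2055.

\bibitem{L}
D. Lind,
The entropies of topological Markov shifts and a related class of algebraic integers,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{4} (1984), 283--300.

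\bibitem{M}
M. Martens,
Distortion results and invariant Cantor sets of unimodal maps,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{14} (1994), 331--349.

\bibitem{P}
W. Parry,
On the $\beta$-expansions of real numbers,
\textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{11} (1960), 401--416.

\bibitem{QSW}
B. Quackenbush, T. Samuel and M. A. West,
Periodic intermediate $\beta$-expansions of Pisot numbers,
arXiv:2004.13386.

\bibitem{R}
A. R\'enyi,
Representations for real numbers and their ergodic properties,
\textit{Acta Math.\ Acad.\ Sci.\ Hungar.} \textbf{8} (1957), 477--493.

\bibitem{S}
K. Schmidt,
On periodic expansions of Pisot numbers and Salem numbers,
\textit{Bull.\ London Math.\ Soc.} \textbf{12} (1980), 269--278.

\bibitem{SLD}
Y. Sun, B. Li and Y. Ding,
Subshifts of finite type and matching for intermediate $\beta$-transformations,
arXiv:2211.15239.

\end{thebibliography}
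\end{document}
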